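\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Semi-rational solutions of arbitrary order for the $(2+1)$-dimensional nonlocal Fokas system: exact regularity threshold and maximal amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(2+1)$-dimensional nonlocal Fokas system is a $\mathcal{PT}$-symmetric relative of the nonlinear Schr\"odinger equation. Cao, Rao, Mihalache and He found low-order hybrids of rogue waves, lumps and breathers with one periodic line wave. We construct a determinant family that contains such hybrids of every order on any number $m$ of periodic line waves. We prove that all members of the family are globally regular if and only if two explicit $m\times m$ matrices are positive definite, and we obtain the greatest amplitude in the family in closed form. For one periodic wave of amplitude $a$, all rational waves of order $N$ with a real spectral parameter are regular when $|a|<1/(2N+1)$, and this constant is optimal. For the fundamental nonresonant hybrid, the amplitudes that lead to blow-up are determined completely.
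\end{abstract}
\end{frontmatter}

\section{Introduction}

Exact solutions are a main source of information on nonlinear evolution equations. Besides solitons, breathers, lumps and rogue waves (RWs), the bilinear method and the Darboux transformation produce semi-rational solutions, in which several of these waves interact. In two space dimensions the natural tool is the Gram determinant, which Ohta and Yang used for the RWs of the Davey--Stewartson (DS) I equation \cite{OY}. For recent developments see \cite{YY25}, and for the local Fokas system \cite{Fokas} see \cite{RMCH}. In these local models, regularity follows from the positivity of the Gram matrix.

Parity-time ($\mathcal{PT}$) symmetry \cite{BB} leads to nonlocal integrable equations \cite{AM}, for which this positivity is lost. Cao, Rao, Mihalache and He \cite{CRMH} introduced the $(2+1)$-dimensional [$(2+1)d$] nonlocal Fokas system
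\begin{equation}\label{F}
iU_t+U_{xx}+UV=0,\qquad V_y=[U(x,y,t)U^*(-x,-y,t)]_x,\qquad V(x,y,t)=V^*(-x,-y,t).
\end{equation}
From long-wave limits of the three-, four- and five-soliton solutions they obtained three kinds of hybrids, each with at most one periodic line wave. Similar hybrids are known for the nonlocal DS equations \cite{RCH,RHMC}, for other nonlocal Schr\"odinger equations \cite{CMH} and for the nonlocal Maccari system \cite{CCMH}. Lu \emph{et al.} recently gave hybrids of all orders for a nonlocal Yajima--Oikawa system \cite{Lu}.

Such formulas define a solution only where a denominator is nonzero, and nonlocal RWs often do collapse \cite{YY19}. The hybrids of \cite{CRMH} are studied through plots at chosen parameters, and regularity in \cite{Lu} is conditional on the denominator having no zeros. Zhou \cite{Zhou} proved global regularity for a class of solutions of a nonlocal DS I equation, with eigenvalues in an unspecified small neighbourhood of the imaginary axis. We know of no earlier result that says how strong a periodic background may be before a hybrid of arbitrary order becomes singular, or how high the hybrid can rise. In this paper we answer both questions for an explicit family of solutions of \eqref{F}.

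The determinant formula uses the Sylvester-equation formalism of \cite{DMH,MS,NAH}, and the matrix-ball argument is classical in the theory of contractive matrix functions \cite{Potapov}. The new step is a factorization of the denominator into a nonvanishing factor and $\det(I+\Delta\cM)$, where $\Delta(x,y,t)$ is a contraction and $\cM$ is a constant real symmetric matrix.

The paper is arranged as follows. In sec.~2 we construct the family and find its regularity threshold and maximal amplitude (Theorem~\ref{T2}). In sec.~3 we identify the hybrids in the family and obtain finer results for three kinds of them. Sec.~4 contains the conclusions. Throughout, $*$ is entrywise conjugation, $\dagger$ is the Hermitian adjoint and $\|\cdot\|$ is the operator norm.

\section{Determinant solutions of the $(2+1)d$ nonlocal Fokas system}

\subsection{Construction}

Fix integers $N,m\ge0$ with $n=2N+m\ge1$, and the following data:
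\begin{itemize}
\item numbers $p_1,\dots,p_{2N}$, repetitions allowed, with $\re p_k>0$ and with $\chi(z)=\prod_k(z-p_k)$ a real polynomial;
\item nonzero real wave numbers $s_1,\dots,s_m$ with distinct moduli, and amplitude bounds $r_1,\dots,r_m>0$.
\end{itemize}
Put
\begin{equation}\label{gamma}
B(z)=\prod_k\frac{z-p_k}{z+p_k},\qquad \gamma(s)=\sum_k\arctan\frac{s-\im p_k}{\re p_k},\qquad \gamma_j=\gamma(s_j),\qquad w_j=2|s_j|r_j .
\end{equation}
The function $\gamma$ is odd, and $B(is)=e^{-2i\gamma(s)}$ for real $s$.

We use the theorem of Wall and Schwarz \cite{Wall,Schwarz} in the following form. A real monic polynomial with all zeros in the open right half-plane is the characteristic polynomial of a tridiagonal matrix $A$ with diagonal $(c_0,0,\dots,0)$ and $A_{k,k+1}=A_{k+1,k}=ic_k$, where all $c_k>0$. Take this matrix for $\chi$, and let $b=(\sqrt{c_0},0,\dots,0)^T$ and $J=\diag(1,-1,\dots,1,-1)$. Then
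\begin{equation}\label{A}
A^T=A,\qquad JAJ=A^*,\qquad A+A^*=AJ+JA=2bb^T,\qquad Jb=b,\qquad |b|^2=\sum_kp_k .
\end{equation}

\begin{lemma}\label{L1}
Let $\psi(z)=(A+z)^{-1}b$ and $\varphi(s)=ie^{i\gamma(s)}\psi(is)$ for real $s$. Then $\varphi(s)$ is real, $\varphi(s)=-J\varphi(-s)$, $b^T\varphi(s)=-\sin\gamma(s)$, and
\begin{equation}\label{phi}
\varphi(s)^T\varphi(s')=\frac{\sin(\gamma(s)-\gamma(s'))}{s-s'},\qquad
\varphi(s)^TJ\varphi(s')=-\frac{\sin(\gamma(s)+\gamma(s'))}{s+s'},
\end{equation}
where a quotient with zero denominator is understood as a limit.
\end{lemma}

\begin{proof}
By \eqref{A}, $1-2b^T\psi(z)=\det(z-A^*)/\det(z+A)=B(z)$. This gives $b^T\varphi$, and also $(A^*-z)\psi(z)=-B(z)b$. At $z=is$ the last relation reads $\psi(is)=-e^{-2i\gamma(s)}\psi(is)^*$, so $\varphi$ is real. Since $\psi(is)^*=J\psi(-is)$, we get $\varphi(s)=-J\varphi(-s)$.

Multiplying $(A+z')J+J(A+z)=2bb^T+(z+z')J$ by $\psi(z')^T$ on the left and $\psi(z)$ on the right gives
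\[
2(z+z')\psi(z')^TJ\psi(z)=1-B(z)B(z').
\]
This is the second formula in \eqref{phi}. The first follows on replacing $s$ by $-s$.
\end{proof}

Now set
\[
\Lambda=A\oplus\diag(is_j),\qquad \cJ=J\oplus0,\qquad \rho_j=\sqrt{w_j}\,e^{i\gamma_j},\qquad u=\binom{b}{\rho},\qquad v=\Lambda^{-1}u .
\]
Let $\Gamma$ be the real matrix with columns $\sqrt{w_j}\,\varphi(s_j)$. The equation $\Lambda X+X\Lambda=uu^T$ has the solution
\[
X=\begin{pmatrix}J/2&-i\Gamma\\-i\Gamma^T&X_2\end{pmatrix},\qquad (X_2)_{jk}=\frac{\rho_j\rho_k}{i(s_j+s_k)} .
\]
The free parameter of the family is an $n\times n$ matrix $H$ with
\begin{equation}\label{H}
H=H^\dagger,\qquad \|H\|\le1 .
\end{equation}
With $\xi(z)=zx-\frac{y}{2z}+iz^2t$ and $\eta(z)=zx-\frac{y}{2z}-iz^2t$, define
\begin{equation}\label{ab}
\beta_0=\cJ+iH,\qquad \alpha_0=I-\tfrac12\beta_0\cJ,\qquad \alpha=\alpha_0e^{-\eta(\Lambda)},\qquad \beta=\beta_0e^{\xi(\Lambda)},
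\end{equation}
\begin{equation}\label{sol}
f=\det(\alpha+\beta X),\qquad g=\det\big(\alpha+\beta(X-uv^T)\big),\qquad U=g/f,\qquad V=2(\log f)_{xx}.
\end{equation}
We write $\mathcal F$ for the set of all pairs $(U,V)$ obtained from \eqref{H}--\eqref{sol} with the given data.

\subsection{Factorization and the nonlocal reduction}

Introduce the real quantities
\[
\cM=\begin{pmatrix}0&\Gamma\\ \Gamma^T&C\end{pmatrix},\qquad C_{jk}=\sqrt{w_jw_k}\,\frac{\cos(\gamma_j+\gamma_k)}{s_j+s_k},\qquad
\hat u=\binom{b}{(\sqrt{w_j}\cos\gamma_j)_j},\qquad \hat v=\binom{\varphi(0)}{(\sqrt{w_j}\cos\gamma_j/s_j)_j}.
\]
For a matrix function $F$, let $F^\sharp(x,y,t)=F(-x,-y,t)^\dagger$.

\begin{lemma}\label{L2}
Let $\hat\alpha=\alpha+\frac12\beta\cJ$ and $\hat\beta=-i(\beta-\hat\alpha\cJ)$. Then $\hat\alpha$ is invertible on $\mathbb R^3$, and $\Delta=\hat\alpha^{-1}\hat\beta$ satisfies
\begin{equation}\label{Delta}
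\|\Delta\|\le1,\qquad \Delta^\sharp=\Delta,\qquad \Delta(0,0,0)=H,\qquad f=\det\hat\alpha\,\det(I+\Delta\cM).
\end{equation}
Where $f\ne0$, put $W=(\alpha+\beta X)^{-1}\beta$ and $\Theta=(I+\Delta\cM)^{-1}\Delta$. There,
\begin{equation}\label{Theta}
U=1-v^TWu=1-\hat v^T\Theta\hat u,\qquad u^TWv=\hat u^T\Theta\hat v,\qquad u^TWu=|b|^2+i\hat u^T\Theta\hat u .
\end{equation}
\end{lemma}

\begin{proof}
Split the columns into groups of $2N$ and $m$, so that $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$. Then $\hat\alpha=(\alpha_1+\frac12\beta_1J,\ \alpha_2)$ and $\hat\beta=i(\alpha_1J-\frac12\beta_1,\ -\beta_2)$, whence
\begin{align*}
\hat\alpha\hat\alpha^\dagger-\hat\beta\hat\beta^\dagger&=\alpha_1J\beta_1^\dagger+\beta_1J\alpha_1^\dagger+\alpha_2\alpha_2^\dagger-\beta_2\beta_2^\dagger,\\
\hat\alpha\hat\beta^\sharp-\hat\beta\hat\alpha^\sharp&=-2i\big(\alpha_1J\alpha_1^\sharp-\tfrac14\beta_1J\beta_1^\sharp\big)+i\big(\alpha_2\beta_2^\sharp+\beta_2\alpha_2^\sharp\big).
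\end{align*}
By \eqref{A}, $\xi(A)^\dagger=J\eta(A)J$, $\xi(A)^\sharp=-J\xi(A)J$ and $\eta(A)^\sharp=-J\eta(A)J$. The numbers $\xi(is_j)$ and $\eta(is_j)$ are imaginary, and $\xi(is_j)^\sharp=\eta(is_j)$. Hence every term on the two right-hand sides is constant. At the origin $\hat\alpha=I$ and $\hat\beta=H$, so
\[
\hat\alpha\hat\alpha^\dagger-\hat\beta\hat\beta^\dagger=I-H^2\ge0,\qquad \hat\alpha\hat\beta^\sharp=\hat\beta\hat\alpha^\sharp .
\]
The matrix $(\hat\alpha,\hat\beta)$ is $(I,H)$ times an invertible matrix, so it has rank $n$. By the inequality, a row vector that annihilates $\hat\alpha$ also annihilates $\hat\beta$, and is therefore zero. Thus $\hat\alpha$ is invertible, and the first three statements in \eqref{Delta} follow.

Let $X^\circ=X-\frac12\cJ$ and
\[
L=I+\cJ X^\circ=\begin{pmatrix}I&-iJ\Gamma\\0&I\end{pmatrix}.
\]
By \eqref{phi}, $C=iX_2+i\Gamma^TJ\Gamma$, which says that $iX^\circ=\cM L$. Since $\beta=\hat\alpha(\cJ+i\Delta)$, we obtain
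\[
\alpha+\beta X=\hat\alpha+\beta X^\circ=\hat\alpha(I+\Delta\cM)L .
\]
This gives the formula for $f$.

Next, $I+i\cM\cJ=L^{-T}$, so $\cJ+i\Delta=(I+\Delta\cM)\cJ+i\Delta L^{-T}$. As $L^{-1}\cJ=\cJ$, it follows that $W=\cJ+iL^{-1}\Theta L^{-T}$. Lemma~\ref{L1} gives $L^{-T}u=\hat u$, $iL^{-T}v=\hat v$ and $v^T\cJ u=-i\varphi(0)^Tb=0$. Finally, $g/f=1-v^TWu$ by the rank-one determinant identity. This proves \eqref{Theta}.
\end{proof}

\begin{theorem}\label{T1}
Every pair in $\mathcal F$ solves \eqref{F} wherever $f\neq0$.
\end{theorem}

\begin{proof}
Let a prime denote $\partial_x$, $\partial_y$ or $\partial_t$, and put $D=\xi'(\Lambda)X+X\eta'(\Lambda)$. Then \eqref{ab} gives
\[
W'=\eta'(\Lambda)W+W\xi'(\Lambda)-WDW,\qquad (\log f)'=\tr(WD)-\tr\eta'(\Lambda).
\]
In the three cases $D$ equals $uu^T$, $-\frac12vv^T$ and $i(\Lambda uu^T-uu^T\Lambda)$. So the scalars $S_{k,l}=u^T\Lambda^kW\Lambda^lu$ satisfy
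\begin{equation}\label{S}
\begin{aligned}
\partial_xS_{k,l}&=S_{k+1,l}+S_{k,l+1}-S_{k,0}S_{0,l},\\
-2\partial_yS_{k,l}&=S_{k-1,l}+S_{k,l-1}-S_{k,-1}S_{-1,l},\\
-i\partial_tS_{k,l}&=S_{k,l+2}-S_{k+2,l}-S_{k,1}S_{0,l}+S_{k,0}S_{1,l}.
\end{aligned}
\end{equation}
We have $U=1-S_{-1,0}$ and $V=2\partial_xS_{0,0}$. From \eqref{S}, $U_x=-S_{0,0}U-S_{-1,1}$ and
\begin{align*}
U_{xx}&=(S_{0,0}^2-S_{0,1}-\partial_xS_{0,0})U+S_{0,0}S_{-1,1}-S_{-1,2},\\
iU_t&=-S_{1,0}U-S_{0,0}S_{-1,1}+S_{-1,2}.
\end{align*}
The sum of these is $-2U\partial_xS_{0,0}=-UV$. With $R=1-S_{0,-1}$, the second line of \eqref{S} gives $2\partial_yS_{0,0}=UR-1$, so $V_y=(UR)_x$.

By \eqref{Delta}, the zero set of $f$ is invariant under $(x,y)\mapsto(-x,-y)$, and $\Theta^\sharp=\Theta$. Since $\hat u$ and $\hat v$ are real, \eqref{Theta} gives $R=U^\sharp$ and $V^\sharp=V$.
\end{proof}

\subsection{Regularity threshold and maximal amplitude}

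For $\sigma=\pm1$ define the real symmetric $m\times m$ matrices of Pick type
\begin{equation}\label{K}
(K_\sigma)_{jk}=\frac{\delta_{jk}}{2|s_j|r_j}-\frac{\sin(\gamma_j-\gamma_k)}{s_j-s_k}-\sigma\,\frac{\cos(\gamma_j+\gamma_k)}{s_j+s_k},
\end{equation}
where the middle quotient is $\gamma'(s_j)$ for $j=k$. Define also the vectors
\[
\mathbf k_\sigma=(\cos\gamma_j-\sigma\sin\gamma_j)_j,\qquad \mathbf l_\sigma=\big((\cos\gamma_j+\sigma\sin\gamma_j)/s_j\big)_j .
\]
We call a solution \emph{regular} if it is real-analytic on $\mathbb R^3$ and bounded together with each of its derivatives.

\begin{theorem}\label{T2}
(i) If $K_+$ and $K_-$ are positive definite, then every member of $\mathcal F$ is regular. (This condition is empty for $m=0$.) Otherwise $\mathcal F$ contains a solution for which $V$ is unbounded near the origin.

(ii) Suppose that $K_\pm>0$, and put
\begin{align*}
U_c&=1+\tfrac12\sum_{\sigma}\sigma\,\mathbf l_\sigma^TK_\sigma^{-1}\mathbf k_\sigma,\\
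U_r&=\Big(\sum_kp_k+\tfrac12\sum_\sigma\mathbf k_\sigma^TK_\sigma^{-1}\mathbf k_\sigma\Big)^{1/2}
\Big(\sum_k\frac1{p_k}+\tfrac12\sum_\sigma\mathbf l_\sigma^TK_\sigma^{-1}\mathbf l_\sigma\Big)^{1/2}.
\end{align*}
Then $|U-U_c|\le U_r$ on $\mathbb R^3$ for every member of $\mathcal F$, and
\begin{equation}\label{max}
\max_{\mathcal F}\ \sup_{\mathbb R^3}|U|=|U_c|+U_r .
\end{equation}
\end{theorem}

\begin{proof}
(i) By \eqref{phi}, the Schur complement of the upper block of $I-\sigma\cM$ is
\[
I-\sigma C-\Gamma^T\Gamma=\diag(\sqrt{w_j})\,K_\sigma\diag(\sqrt{w_j}).
\]
So $K_\pm>0$ if and only if $\|\cM\|<1$. In that case \eqref{Delta} shows that $f$ has no zeros and that $\|\Theta\|\le(1-\|\cM\|)^{-1}$. Then $W$ and each $S_{k,l}$ are bounded. By \eqref{S}, every derivative of $U$ and $V$ is a polynomial in the $S_{k,l}$, so the solution is regular.

Otherwise $\cM$ has a real eigenvalue $\lambda$ with $|\lambda|\ge1$. Take $H=hI$ with $h=-1/\lambda$. By \eqref{Delta}, $f(0,0,0)=0$. We check that $f(x,0,0)\not\equiv0$. As $x\to-\infty$ we have $e^{xA}\to0$, so
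\[
f(x,0,0)\,e^{x\tr\Lambda}=\det\frac{I-ihJ}{2}\ \det\Big(\delta_{jk}+\frac{h\rho_j\rho_ke^{i(s_j+s_k)x}}{s_j+s_k}\Big)+o(1).
\]
The first determinant is nonzero. The second is a finite trigonometric sum. Its highest frequency comes only from the principal minor indexed by $\{j:s_j>0\}$, and that minor is a nonzero multiple of a Cauchy determinant (or $1$ if the set is empty). So the sum does not tend to zero. Thus $f(x,0,0)$ has a zero of finite order at $x=0$, and $V(x,0,0)$ has a double pole there.

(ii) Let $G=(I-\cM^2)^{-1}$. Since $\Theta=\Delta(I-\cM\Theta)$ and $\|\Delta\|\le1$, we have
\begin{equation}\label{ball}
\Theta^\dagger\Theta\le(I-\cM\Theta)^\dagger(I-\cM\Theta).
\end{equation}
Completing the square turns \eqref{ball} into the equivalent inequality $(\Theta+G\cM)^\dagger G^{-1}(\Theta+G\cM)\le G$. That is,
\[
\Theta=-G\cM+G^{1/2}\Omega G^{1/2}\quad\text{with}\quad\|\Omega\|\le1 .
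\]
By \eqref{Theta},
\begin{equation}\label{disc}
U=1+\hat v^TG\cM\hat u-(G^{1/2}\hat v)^T\,\Omega\,(G^{1/2}\hat u).
\end{equation}
Now $G=\frac12\sum_\sigma(I-\sigma\cM)^{-1}$ and $G\cM=\frac12\sum_\sigma\sigma(I-\sigma\cM)^{-1}$. Block inversion gives
\[
z^T(I-\sigma\cM)^{-1}z'=z_1^Tz_1'+(z_2+\sigma\Gamma^Tz_1)^T(I-\sigma C-\Gamma^T\Gamma)^{-1}(z_2'+\sigma\Gamma^Tz_1').
\]
By Lemma~\ref{L1}, the vector $z_2+\sigma\Gamma^Tz_1$ equals $\diag(\sqrt{w_j})\,\mathbf k_\sigma$ for $z=\hat u$ and $\diag(\sqrt{w_j})\,\mathbf l_\sigma$ for $z=\hat v$. Moreover $b^T\varphi(0)=0$ and $|\varphi(0)|^2=\gamma'(0)=\sum_k1/p_k$. Therefore $1+\hat v^TG\cM\hat u=U_c$ and $|G^{1/2}\hat u|\,|G^{1/2}\hat v|=U_r$, and the bound follows from \eqref{disc}.

For equality, choose a real symmetric orthogonal $\Omega$ that maps the direction of $G^{1/2}\hat u$ to plus or minus that of $G^{1/2}\hat v$. Pick the sign so that \eqref{disc} has modulus $|U_c|+U_r$. The matrix $\Theta=-G\cM+G^{1/2}\Omega G^{1/2}$ is real symmetric and obeys \eqref{ball}. If $(I-\cM\Theta)z=0$, then \eqref{ball} gives $\Theta z=0$ and hence $z=0$. So $H=\Theta(I-\cM\Theta)^{-1}$ exists, and it is a real symmetric contraction by \eqref{ball}. The solution with this $H$ takes the chosen value of $\Theta$ at the origin, which proves \eqref{max}.
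\end{proof}

On the constant background ($m=0$), eq.~\eqref{max} becomes
\[
\max|U|=1+\Big(\sum_kp_k\Big)^{1/2}\Big(\sum_kp_k^{-1}\Big)^{1/2}.
\]
When all $p_k$ coincide this is $2N+1$, the height known for the $N$th-order RW of the nonlinear Schr\"odinger equation \cite{WYWH}. For finite-gap solutions of that equation see \cite{BT}.

\section{Semi-rational solutions of the $(2+1)d$ nonlocal Fokas system}

Call an $N$-dimensional subspace $\cE\subset\mathbb C^{2N}$ \emph{neutral} if the form $z^\dagger Jz'$ vanishes on it. If $\Pi_0$ is the orthogonal projection onto $\cE$, neutrality means that the involution $2\Pi_0-I$ anticommutes with $J$. A \emph{hybrid} is a member of $\mathcal F$ with
\begin{equation}\label{hyb}
H=\big[-i(2\Pi_0-I)J\big]\oplus\diag(h_j),\qquad h_j=\frac{2s_ja_j}{w_j},\qquad a_j\in[-r_j,r_j],
\end{equation}
where $\cE$ is neutral. This $H$ satisfies \eqref{H}, and it gives $\alpha_0=(I-\Pi_0)\oplus I$ and $\beta_0=2\Pi_0J\oplus\diag(ih_j)$.

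With $E=e^{\eta(A)}$, the upper block of $\hat\alpha$ is $(I-\Pi_0)E^{-1}+\Pi_0E^\dagger$, and the upper block of $\frac12\hat\alpha^{-1}\beta\cJ$ is its inverse times $\Pi_0E^\dagger$. This product fixes $E\cE$ and annihilates $(E\cE)^\perp$, so it is the orthogonal projection $\Pi(x,y,t)$ onto $E\cE$. Hence
\begin{equation}\label{Dhyb}
\Delta=\big[-i(2\Pi-I)J\big]\oplus\diag(h_je^{2i\theta_j}),\qquad \theta_j=s_jx+\frac{y}{2s_j}.
\end{equation}

We next put the hybrids in Gram form. Let $\omega(q)$ be the polynomial vector that has $b^T\omega=1$ and satisfies the first $2N-1$ rows of $(A-q)\omega=0$. Its $k$th entry has degree $k-1$, the last row of $(A-q)\omega$ is a multiple of $\chi(q)$, and $J\omega(q)^*=\omega(q^*)$.

By Hermite interpolation, each vector is $\cD[\omega]$ for a unique functional $\cD$ that combines derivatives at the $p_k$ of orders below their multiplicities. For analytic $F$ we have $F(A)\cD[\omega]=\cD[F\omega]$. Let $\cD_1,\dots,\cD_N$ represent a basis of $\cE$, and let $\cD_l^*$ have the conjugate coefficients and nodes. Then $\cD_l[\omega]^\dagger J=\cD_l^*[\omega]^T$.

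Multiply the two matrices in \eqref{sol} on the right by $e^{\eta(\Lambda)}$. Their rows along $\cE^\perp$ become rows of the identity, so only the compressions to $\cE\oplus\mathbb C^m$ remain. We have $X-uv^T=-\Lambda X\Lambda^{-1}$. Modulo $\chi(p)$ and $\chi(q)$, we also have $(p+q)\,\omega(p)^TJ\omega(q)=2$ and $(p+is)\,\omega(p)^T\psi(is)=1$. Therefore, up to a common factor that is the exponential of a linear function, $f=\tau_0$ and $g=\tau_1$, where
\begin{equation}\label{gram}
\tau_k=\det\begin{pmatrix}\cD_l^*\cD_{l'}\,\mathsf m_k(p,q)&\cD_l^*\,\mathsf m_k(p,is_{j'})\\[2pt] \nu_j\,\cD_{l'}\,\mathsf m_k(is_j,q)&\delta_{jj'}+\nu_j\,\mathsf m_k(is_j,is_{j'})\end{pmatrix},\qquad
\mathsf m_k(p,q)=\Big(-\frac pq\Big)^k\frac{e^{\xi(p)+\eta(q)}}{p+q}.
\end{equation}
Here $\cD_l^*$ acts on $p$, $\cD_{l'}$ acts on $q$, and $\nu_j=2is_ja_je^{2i\gamma_j}$.

For $N=0$, eq.~\eqref{gram} is the stationary background
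\[
U_{\rm bg}=\frac{f_{\rm bg}(-a)}{f_{\rm bg}(a)},\qquad f_{\rm bg}(a)=\det\Big(\delta_{jj'}+\frac{2s_ja_je^{2i\theta_j}}{s_j+s_{j'}}\Big).
\]
It consists of $m$ periodic line waves with amplitudes $a_j$ and wave vectors $(2s_j,1/s_j)$.

Since $JA=A^\dagger J$, the root spaces of $A$ for $p$ and $p'$ are $J$-orthogonal unless $p'=p^*$. So $\cE$ can be assembled from independent neutral pieces. The simplest pieces are the following.
\begin{itemize}
\item[(a)] A real double zero $p$ of $\chi$, with $\cD=\partial_q+d$ at $p$. Neutrality fixes $\re d$. This is a line RW.
\item[(b)] Simple zeros $p\ne p^*$, with $\cD[F]=F(p)+dF(p^*)$ and $d\neq0$. Neutrality confines $d$ to a line. This is a breather of Akhmediev type.
\item[(c)] Double zeros $p\ne p^*$, with $\partial_q+d$ at $p$ and the $J$-orthogonal functional at $p^*$. This is a pair of lumps.
\end{itemize}
Zeros of higher multiplicity give higher-order waves. If $p_1=\dots=p_{2N}$, then \eqref{gram} gives a rational $U$ at $a=0$ for every neutral $\cE$, and we speak of a \emph{rational wave of order $N$}. Thus the kinds of waves combined in \cite{CRMH} occur in $\mathcal F$ in any number and of any order. By Theorem~\ref{T2}, all these hybrids are regular as soon as $K_\pm>0$.

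\subsection{A hybrid of RWs, breathers and $m$ periodic line waves}

\begin{proposition}
Let $K_\pm>0$, and let $\cE$ be a sum of pieces of types (a) and (b). Then there are constants $\epsilon_\pm$ of modulus one such that
\[
\sup_{x,y}|U-\epsilon_\pm U_{\rm bg}|=O(1/|t|),\qquad t\to\pm\infty .
\]
\end{proposition}

\begin{proof}
For type (a), $E\cD[\omega]$ is proportional to $\omega'(p)+(d+x+\frac{y}{2p^2}-2ipt)\omega(p)$. The coefficient of $\omega(p)$ has modulus at least $2p|t|-|d|$. For type (b), $|e^{\eta(p)-\eta(p^*)}|=e^{2t\im(p^2)}$, and $\im(p^2)\neq0$.

So each spanning line of $E\cE$ tends to an eigenline of $A$, uniformly in $(x,y)$ and at rate $O(1/|t|)$. The limits span an $A$-invariant neutral subspace $\cE_\pm$. Its eigenvalues $q_1,\dots,q_N$, together with $q_1^*,\dots,q_N^*$, list all the $p_k$. Since $\|\cM\|<1$, $\Theta$ is a Lipschitz function of the contraction $\Delta$. By \eqref{Theta} and \eqref{Dhyb}, $U$ is therefore within $O(1/|t|)$ of the hybrid built on $\cE_\pm$.

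For that hybrid, the upper left block of \eqref{gram} is a rescaled Cauchy matrix. Taking its Schur complement multiplies $\mathsf m_k(is_j,is_{j'})$ by
\[
\prod_l\frac{(is_j-q_l^*)(is_{j'}-q_l)}{(is_j+q_l)(is_{j'}+q_l^*)} .
\]
After a diagonal similarity, this amounts to multiplying $\nu_j$ by $B(is_j)=e^{-2i\gamma_j}$. Hence that hybrid equals $\prod_l(-q_l^*/q_l)\,U_{\rm bg}$.
\end{proof}

\subsection{A hybrid of order $N$ and one periodic line wave}

The singular member found in Theorem~\ref{T2} need not be a hybrid. For $m=1$ the threshold can be refined within the hybrids. Let $N\ge1$, drop the index $j$, write $\gamma=\gamma(s)$, and put
\[
\ell=2|s|\gamma'(s),\qquad \mu=\sqrt{\ell^2-\sin^22\gamma},\qquad
\Phi_*=\begin{cases}\ell/|\sin2\gamma|,&\ell|\cos2\gamma|<|\sin2\gamma|,\\ |\cos2\gamma|+\mu,&\ell|\cos2\gamma|\ge|\sin2\gamma|.\end{cases}
\]

\begin{theorem}\label{T3}
Every hybrid with $|a|<1/\Phi_*$ is regular. If $\ell|\cos2\gamma|\ge|\sin2\gamma|$, then some hybrid with $|a|=1/\Phi_*$ is singular.
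\end{theorem}

\begin{proof}
Write $\varphi=\varphi(s)$ and $\Sigma=2\Pi-I$. By \eqref{Delta} and \eqref{Dhyb},
\begin{equation}\label{Phi}
f=\det\hat\alpha\,\big(1+ae^{2i\theta}\Phi\big),\qquad \Phi=\cos2\gamma+2is\,\varphi^T\Sigma J\varphi .
\end{equation}
By \eqref{phi}, $2|s||\varphi|^2=\ell$ and $2s\varphi^TJ\varphi=-\sin2\gamma$.

We argue as in the elliptical range theorem. The Hermitian part of a rank-one matrix $zz'^\dagger$ has trace norm $\big(|z|^2|z'|^2-(\im z'^\dagger z)^2\big)^{1/2}$. Apply this to $2ise^{-i\vartheta}J\varphi\varphi^T$. Since $\Sigma$ is a Hermitian contraction, for all real $\vartheta$ we get
\[
\re\big[e^{-i\vartheta}(\Phi-\cos2\gamma)\big]\le(\mu^2\cos^2\vartheta+\ell^2\sin^2\vartheta)^{1/2}.
\]
So $\Phi$ lies in the filled ellipse with centre $\cos2\gamma$, real semi-axis $\mu$ and imaginary semi-axis $\ell$. Maximizing $(|\cos2\gamma|+\mu z)^2+\ell^2(1-z^2)$ over $z\in[-1,1]$ gives $|\Phi|\le\Phi_*$. If $|a|\Phi_*<1$, then $\det(I+\Delta\cM)$ is bounded away from zero. Hence $\Theta$ is bounded, and regularity follows as in Theorem~\ref{T2}.

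For the converse, split $\varphi=\varphi_++\varphi_-$ with $J\varphi_\pm=\pm\varphi_\pm$. Then $4|s||\varphi_+||\varphi_-|=\mu$. Choose a unitary map $O$ from $\ker(J-I)$ onto $\ker(J+I)$ that sends $\varphi_+/|\varphi_+|$ to $\pm i\varphi_-/|\varphi_-|$. If one of $\varphi_\pm$ vanishes, any $O$ will do. Let $2\Pi_0-I$ act as $O$ on the first space and as $O^\dagger$ on the second.

This is a Hermitian involution that anticommutes with $J$, so it defines a neutral $\cE$. At the origin $\varphi^T\Sigma J\varphi=\pm2i|\varphi_+||\varphi_-|$. For one choice of sign, $\Phi(0,0,0)$ is real with modulus $|\cos2\gamma|+\mu$. Then $a=-1/\Phi(0,0,0)$ gives $f(0,0,0)=0$.

If $f(x,0,0)$ vanished identically, $\Phi$ would take the value $-\Phi(0,0,0)$ at $x=\pi/(2s)$. The hypothesis forces $\cos2\gamma\ne0$, so this value lies outside the ellipse. Hence $V$ has a pole at the origin.
\end{proof}

\begin{corollary}\label{C}
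(i) Let $m=1$ and let all $p_k$ be real. Then every hybrid with $|a|<1/(2N+1)$ is regular. The constant is optimal already for rational waves of order $N$.

(ii) Fix $p>0$, wave numbers $s_1,\dots,s_m$ and constants $\bar r_j>0$. Consider all rational waves of order $N$ with $p_k=p$, on all backgrounds with $|a_j|\le\bar r_j/N$. If
\[
\bar r_j<\frac{p^2+s_j^2}{4p|s_j|}\quad\text{for all }j,
\]
then they are all regular for large $N$. If the reverse strict inequality holds for some $j$, then for every large $N$ one of them is singular.
\end{corollary}

\begin{proof}
(i) We have $\ell=\sum_k2|s|p_k/(p_k^2+s^2)\le2N$, so $\Phi_*\le1+\ell\le2N+1$. If all $p_k=|s|$, then $\ell=2N$, $2\gamma=\pm N\pi$ and $\Phi_*=2N+1$, and the second part of Theorem~\ref{T3} applies.

(ii) With $r_j=\bar r_j/N$, eq.~\eqref{K} gives
\[
K_\pm=N\diag\Big(\frac1{2|s_j|\bar r_j}-\frac{2p}{p^2+s_j^2}\Big)+O(1),
\]
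so the first claim follows from Theorem~\ref{T2}. For the second, set all amplitudes except $a_j$ to zero. The construction in Theorem~\ref{T3} produces a zero of $f$ at the origin with $|a_j|\le1/(\ell-1)$, where $\ell=4Np|s_j|/(p^2+s_j^2)$. For large $N$ this is less than $\bar r_j/N$. Here $\Phi$ is rational in $x$ by \eqref{gram}, so $f(x,0,0)\not\equiv0$ and $V$ has a pole.
\end{proof}

Thus, to leading order in $N$, the periodic waves do not compete: each has its own threshold, whatever the number of the others.

\subsection{A hybrid of one RW and one periodic line wave}

Take $N=m=1$ and $p_1=p_2=p>0$. Then $c_0=2p$, $c_1=p$, and $\omega(q)$ is proportional to $(1,\,i(2p-q)/p)^T$. The functional $\partial_q+d$ is neutral exactly when $\re d=1/(2p)$, and $\im d$ is removed by a shift of $t$. Put
\[
\zeta=2px+\frac yp,\qquad \tilde t=4p^2t,\qquad \kappa=\frac{4ps}{p^2+s^2}.
\]
Up to a nonvanishing factor, \eqref{gram} gives
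\begin{equation}\label{fund}
f=\zeta^2+\tilde t^{\,2}+1+ae^{2i\theta}\big[(\zeta+i\kappa)^2+\tilde t^{\,2}+1\big].
\end{equation}
The function $g$ is obtained by replacing $\tilde t$ with $\tilde t-2i$ and $a$ with $-a$, and changing the overall sign. For $p^2=1/6$, $s=1/2$ and $a=e^{-\pi/2}$, this is the first example in \cite[Sec.~3.1]{CRMH}, up to the sign of $U$.

\begin{proposition}
Let $p\ne|s|$ and $a\neq0$. The solution \eqref{fund} has a singularity if and only if
\[
\max(0,1-\kappa^2)\le\frac1{|a|}\le\Phi_*,\qquad\text{where}\quad
\Phi_*=\begin{cases}2/\sqrt{4-\kappa^2},&\kappa^2\le3,\\ \kappa^2-1,&\kappa^2\ge3.\end{cases}
\]
For $1/\Phi_*\le|a|<1$ it is smooth and bounded for all sufficiently negative $t$, and blows up at a finite time.
\end{proposition}

\begin{proof}
With $\varepsilon=(\zeta^2+\tilde t^{\,2}+1)^{-1}\in(0,1]$, the function in \eqref{Phi} is $\Phi=1+(2i\kappa\zeta-\kappa^2)\varepsilon$. Hence
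\[
(1-\kappa^2\varepsilon)^2\le|\Phi|^2\le1+2\kappa^2\varepsilon-\kappa^2(4-\kappa^2)\varepsilon^2 .
\]
Equality holds on the left at $\zeta=0$ and on the right at $\tilde t=0$. Optimizing over $\varepsilon$ shows that the range of $|\Phi|$ is the closed interval $[\max(0,1-\kappa^2),\Phi_*]$.

Since $p\neq|s|$, the variables $\zeta$ and $\theta$ are independent coordinates in the plane. So $f$ has a zero exactly when $1/|a|$ lies in this interval. Each zero is a pole of $V$, because \eqref{fund} does not vanish identically in $x$. The last statement holds because $\Phi\to1$ uniformly as $|t|\to\infty$.
\end{proof}

For the example of \cite{CRMH}, $\kappa^2=96/25$. The solution is therefore free of singularities precisely when $|a|<25/71$. The value $a=e^{-\pi/2}$ used there satisfies this condition.

\section{Conclusions}

We have constructed a family of solutions of the $(2+1)d$ nonlocal Fokas system, parametrized by a Hermitian contraction. It contains hybrids of RWs, lumps and breathers of every order on any number of periodic line waves. The whole family is regular exactly when the two matrices \eqref{K} are positive definite, and its greatest amplitude is then given by \eqref{max}. Both quantities depend only on the spectral data and the bounds $r_j$. Hybrids of fundamental RWs and breathers return uniformly to their background, up to a constant phase. For rational waves of order $N$ we found the optimal bound $1/(2N+1)$ on one periodic wave, and the leading-order threshold on several.

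Theorem~\ref{T2} is exact for the family as a whole. An individual member may remain regular beyond the threshold, and we have classified individual solutions only for the fundamental nonresonant hybrid. The exact threshold among the hybrids \eqref{hyb} for $m\ge2$ at finite $N$ remains open, as does the sharpness of Theorem~\ref{T3} in its first case for general spectral data.

\end{document}
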